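\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HN}{\mathcal{H}_{N}}
\newcommand{\CP}{\mathbb{CP}^{d-1}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\quarter}{\frac{1}{4}}

\begin{document}

\title[Optimal SU($d$) coherent states and Lissajous orbits]{Lissajous orbits, optimal SU($d$) coherent states and the distance to the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Dutta-Roy associated an ensemble of Lissajous orbits with each $SU(2)$ coherent state of the commensurate anisotropic oscillator, by means of a prescription. We prove this correspondence, extend it to $SU(d)$ coherent states in $d$ dimensions, and determine its accuracy. The Wasserstein distance between the Husimi function and the classical ensemble obeys an explicit bound at every energy, and we find its high-energy limit exactly. The states are squeezed transversely to the orbits, whereas projected Glauber states attain the least possible distance. We then show that this squeezing is the price of the symmetry. In two dimensions the realization of $SU(2)$ due to Louck \etal is asymptotically optimal among all irreducible realizations, for every increasing convex average of the squared distance over the Bloch sphere. In higher dimensions the same holds among realizations with a canonical classical limit. In no dimension can any realization match the projected states on average, unless the oscillator is isotropic.
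\end{abstract}

\section{Introduction}
\label{Sec:Intro}

Oscillators whose frequencies stand in rational ratios serve as models of strongly deformed nuclei \cite{rosensteel}. They also describe the modes of degenerate laser cavities, where intensity patterns tracing Lissajous figures have been observed \cite{chen-expt}. They are therefore natural systems in which to ask how closely a stationary quantum state can follow a periodic classical motion.

We set $\hbar=1$ and take, in $d\geq2$ dimensions,
\begin{equation}
H=\sum_{j=1}^{d}\om_{j}\left(a_{j}^{\dag}a_{j}+\half\right),\qquad \om_{j}=\frac{\om'}{k_{j}},
\label{eq:H}
\end{equation}
where the $k_{j}$ are positive integers, possibly with common factors. The classical counterpart of $a_{j}$ is $z_{j}=(\om_{j}x_{j}+ip_{j})/\sqrt{2\om_{j}}$. For $d=2$ we write $k_{1}=p$, $k_{2}=q$ and $\om'=pq\om$.

For $p=q=1$ the $SU(2)$ coherent states localize on ellipses \cite{bievre,pollet}. For general $p$ and $q$, Chen and coworkers \cite{chen-expt,chen-huang} proposed the states
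\begin{equation}
(1+|\tau|^{2})^{-N/2}\sum_{m=0}^{N}{N\choose m}^{1/2}\tau^{m}\,|pm,q(N-m)\rangle .
\label{eq:chen}
\end{equation}
Kumar and Dutta-Roy \cite{kumar} recognized these as the coherent states of a realization of $SU(2)$ found by Louck \etal \cite{louck}. They matched the expectation values of the generators with classical variables, and so associated with \eref{eq:chen} the $\gcd(p,q)$ orbits $x_{j}(t)=\eta_{j}\cos(\om_{j}t-\phi_{j})$ for which
\begin{equation}
\fl \eta_{1}^{2}=\frac{2p(N+1)|\tau|^{2}}{q\om(1+|\tau|^{2})},\qquad
\eta_{2}^{2}=\frac{2q(N+1)}{p\om(1+|\tau|^{2})},\qquad
e^{i(p\phi_{1}-q\phi_{2})}=\frac{\tau}{|\tau|}.
\label{eq:kumar}
\end{equation}
This matching is a prescription, supported by numerical and experimental evidence. It does not show that the state is concentrated near these orbits, and its extension to three dimensions was left open. Probability densities and position variances of the states \eref{eq:chen} have since been studied by Moran and Hussin \cite{moran}.

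A second family of stationary states is obtained by projecting a Glauber coherent state on to an eigenspace. Arnaiz and Maci\`a \cite{arnaiz} proved, in any dimension, that these states reproduce the classical averages of smooth observables with an error $O(\hbar^{1/2})$, and used them to classify the semiclassical measures of the oscillator. Finer asymptotics are known in the isotropic case \cite{rousseva,lohr}. Recently Russo \etal \cite{russo} advocated the projected states, under the name of Lissajous coherent states, as the systematic alternative to \eref{eq:chen}, and observed that the two families differ.

As far as we know, two questions remain unanswered. The first is how close each family comes to the classical orbits, and how close any stationary state can come. The second concerns the role of the symmetry. Every unitary operator on an eigenspace carries one realization of $SU(2)$ into another, so symmetry alone does not single out \eref{eq:chen}, and some other realization might have better coherent states.

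We answer both questions in terms of the quadratic Wasserstein distance $D$ between the Husimi function and the classical ensemble. (Transport distances between Husimi functions were introduced in \cite{zyczkowski}; see also \cite{cotler}.) The orbits have size of order $\sqrt{N}$. For the states \eref{eq:chen} we shall find that $D^{2}\leq2(p+q)+13$ for all $N$ and $\tau$, and that for $\tau\neq0$
\begin{equation}
\lim_{N\to\infty}D^{2}=\frac{5}{4}+\frac{(\kappa-1)^{2}}{4\kappa},\qquad
\kappa=\frac{p+q|\tau|^{2}}{1+|\tau|^{2}}.
\label{eq:limit2}
\end{equation}
The value $5/4$ is the least possible, and the projected states attain it. Our main result is that no realization of $SU(2)$, however it depends on $N$, can reduce the average of the second term. In \sref{Sec:Ensembles} we set up the problem for general $d$. In \sref{Sec:Distance} we obtain the bound and the limit, statements (A) and (B). In \sref{Sec:Optimal} we prove the optimality statements (C) and (D).

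\section{Degenerate subspaces, Lissajous ensembles and the Husimi function}
\label{Sec:Ensembles}

We first recall the construction of Louck \etal \cite{louck}, in its $d$-dimensional form \cite{rosensteel}. Fix residues $0\leq\lambda_{j}<k_{j}$. For $N\geq1$ let $\HN$ be the span of the number states
\begin{equation}
|m\rangle=|n_{1},\ldots,n_{d}\rangle,\qquad n_{j}=k_{j}m_{j}+\lambda_{j},\qquad \sum_{j}m_{j}=N.
\end{equation}
These states are degenerate, and $\HN$ is a complete eigenspace when the $k_{j}$ are pairwise coprime. Regarding the $m_{j}$ as boson numbers identifies $\HN$ with the $N$th symmetric power of $\mathbb{C}^{d}$. This realizes $SU(d)$ on $\HN$, with coherent states
\begin{equation}
|N,\zeta\rangle=\sum_{m}\left(\frac{N!}{m_{1}!\cdots m_{d}!}\right)^{1/2}\zeta_{1}^{m_{1}}\cdots\zeta_{d}^{m_{d}}\,|m\rangle .
\label{eq:cs}
\end{equation}
Here $\zeta\in\mathbb{C}^{d}$ is a unit vector, and we write $s_{j}=|\zeta_{j}|^{2}$. The states \eref{eq:chen} correspond to $d=2$, $\lambda=0$ and $\tau=\zeta_{1}/\zeta_{2}$.

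Let $G$ be the group of rotations $z_{j}\to e^{ig_{j}}z_{j}$ with $k_{1}g_{1}\equiv\cdots\equiv k_{d}g_{d}$ modulo $2\pi$. By an \emph{ensemble} we mean a set $\Gamma=G\alpha$, where $\alpha_{j}=r_{j}e^{i\phi_{j}}$, with its $G$-invariant probability measure. The map $g\mapsto k_{1}g_{1}$ covers the circle $k_{1}\cdots k_{d}$ times. Its restriction to the identity component of $G$, which is the classical flow, covers the circle $\mathrm{lcm}(k_{1},\ldots,k_{d})$ times. If all $r_{j}>0$, an ensemble therefore consists of
\begin{equation}
M=\frac{k_{1}\cdots k_{d}}{\mathrm{lcm}(k_{1},\ldots,k_{d})}
\label{eq:M}
\end{equation}
Lissajous orbits in phase space, with equal weights. For $d=2$ this is $\gcd(p,q)$. For $d=3$ it can exceed one even for coprime frequencies: the ratios $2:3:5$, with $k=(15,10,6)$, give $M=30$.

With the state \eref{eq:cs} we associate the ensemble $\Gamma_{N}(\zeta)$ given by
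\begin{equation}
r_{j}^{2}=k_{j}Ns_{j},\qquad k_{j}\phi_{j}=\arg\zeta_{j}.
\label{eq:ensemble}
\end{equation}
For $d=2$ this is \eref{eq:kumar} with $N$ in place of $N+1$. That replacement moves the orbits by $O(N^{-1/2})$ and affects none of our limits. By the \emph{projected state} we mean the normalized projection on to $\HN$ of the Glauber state $|\alpha\rangle$ with parameters \eref{eq:ensemble}. For coprime $p$ and $q$ this is the construction of \cite{russo}.

Let $\psi=\sum_{m}c(m)|m\rangle$ be any unit vector in $\HN$, with $c(m)=0$ if some $m_{j}<0$. We write $\E$ for averages over its Husimi function $Q(z)=\pi^{-d}|\langle z|\psi\rangle|^{2}$, and $\langle\cdot\rangle$ for averages over $|c(m)|^{2}$. By definition, $D(\psi,\Gamma)^{2}$ is the least mean value of $|z-z'|^{2}$ over all joint distributions in which $z$ has density $Q$ and $z'$ is distributed according to $\Gamma$.

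The operator $\exp(i\sum_{j}g_{j}n_{j})$ is a scalar on $\HN$ for $g\in G$, so $Q$ is $G$-invariant. Draw $z$ from $Q$, take a nearest point $z'\in\Gamma$, and apply the same uniformly random $g\in G$ to both. This coupling is admissible and clearly optimal. Writing $z_{j}=|z_{j}|e^{i\theta_{j}}$, we obtain
\begin{eqnarray}
D(\psi,\Gamma)^{2}=\E\,\mathrm{dist}(z,\Gamma)^{2}=\sum_{j}\E(|z_{j}|-r_{j})^{2}+\E Y,\label{eq:split}\\
Y=\min_{g\in G}\sum_{j}2r_{j}|z_{j}|\,[1-\cos(\theta_{j}-\phi_{j}-g_{j})].\label{eq:Y}
\end{eqnarray}
We let $D(\psi)$ be the minimum of $D(\psi,\Gamma)$ over all ensembles. It is attained, since \eref{eq:split} is continuous in $\alpha$ and tends to infinity with $|\alpha|$.

Rotating the phases of the modes preserves $\HN$ and $|c(m)|$. When a single ensemble is considered we may therefore take $\phi_{j}=0$, and we shall do so. Let $\delta_{j}\in(-\pi,\pi]$ be congruent to $k_{j}\theta_{j}-k_{d}\theta_{d}$. For any real $t$, the choice $g_{j}=\theta_{j}-(\delta_{j}-t)/k_{j}$ gives
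\begin{equation}
Y\leq\sum_{j}2r_{j}|z_{j}|\left(1-\cos\frac{\delta_{j}-t}{k_{j}}\right).
\label{eq:Ybound}
\end{equation}

The averages we need are Gamma integrals. Put $R(x)=(x+\half)!/x!$, where $x!$ denotes the Gamma function at $x+1$. Logarithmic convexity gives $x+\half\leq R(x)^{2}\leq x+1$, and Stirling's formula gives $R(x)^{2}=x+\frac{3}{4}+o(1)$. With $R_{j}=R(n_{j})$ we have $\E|z_{j}|=\langle R_{j}\rangle$ and $\E|z_{j}|^{2}=\langle n_{j}\rangle+1$, so that
\begin{equation}
\E(|z_{j}|-r_{j})^{2}=\langle(R_{j}-r_{j})^{2}\rangle+\langle n_{j}+1-R_{j}^{2}\rangle .
\label{eq:radial}
\end{equation}
In particular, the covariance matrix $C$ of the vector $R=(R_{1},\ldots,R_{d})$ satisfies
\begin{equation}
\tr C+|\langle R\rangle-r|^{2}\leq D(\psi,\Gamma)^{2}.
\label{eq:trC}
\end{equation}
For an integer vector $\ell$ with $\sum_{j}\ell_{j}=0$, integration in polar coordinates gives
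\begin{eqnarray}
\chi(\ell)\equiv\E\,e^{i\ell\cdot\delta}=\E\,e^{i\sum_{j}k_{j}\ell_{j}\theta_{j}}
=\sum_{m}c(m)^{*}c(m+\ell)\prod_{j}\gamma(n_{j},k_{j}\ell_{j}),\label{eq:chi}\\
\gamma(n,h)=\frac{(n+h/2)!}{\sqrt{n!\,(n+h)!}}.\nonumber
\end{eqnarray}
Inserting a factor $|z_{j}|$ in the average multiplies each term by $R(n_{j}+k_{j}\ell_{j}/2)$.

By Euler's product for the Gamma function,
\begin{equation}
-2\ln\gamma(n,h)=\sum_{i=1}^{\infty}\ln\left[1+\frac{h^{2}}{4(n+i)(n+i+h)}\right].
\end{equation}
Hence $0<\gamma\leq1$, and
\begin{equation}
\ln\gamma(n,h)=-[1+o(1)]\,\frac{h^{2}}{8n}\qquad\mbox{for }n\to\infty,\quad h=O(\sqrt{n}).
\label{eq:gamma1}
\end{equation}
If $h=k\geq1$ and $n\geq km$, the sum is at most $k\int_{m}^{\infty}\ln[1+1/(4x(x+1))]\,dx$. The integral equals $\ln2$ for $m=0$ and is at most $1/(4m)$ for $m\geq1$. Therefore
\begin{equation}
\ln\gamma(n_{j},k_{j})\geq-\frac{k_{j}}{2(m_{j}+1)}.
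\label{eq:gamma2}
\end{equation}

\section{$SU(d)$ coherent states, squeezing and the distance from the orbits}
\label{Sec:Distance}

Let us begin with $\psi=|N,\zeta\rangle$ and $\Gamma=\Gamma_{N}(\zeta)$ at finite $N$. Number the modes so that $s_{d}/k_{d}$ is the largest of the ratios $s_{j}/k_{j}$. We have
\begin{equation}
\E|z_{j}|^{2}=r_{j}^{2}+\lambda_{j}+1\leq r_{j}^{2}+k_{j}.
\label{eq:second}
\end{equation}
A mode with $s_{j}=0$ thus contributes at most $k_{j}$ to \eref{eq:split}, and we suppose that $s_{j}>0$.

Let $c'(m)^{2}$ be the multinomial distribution with $N-1$ trials and probabilities $s_{j}$, and let $\langle\cdot\rangle'$ be the corresponding average. With $e_{j}$ the coordinate vectors, $c(m+e_{j})^{2}=c'(m)^{2}Ns_{j}/(m_{j}+1)$. Consequently
\begin{equation}
\left\langle\frac{1}{m_{j}+1}\right\rangle'\leq\frac{1}{Ns_{j}},\qquad\mbox{while}\qquad \langle m_{j}+1\rangle'\leq Ns_{j}+1.
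\label{eq:binom}
\end{equation}
Jensen's inequality now gives
\[
\fl \E|z_{j}|\geq\sqrt{k_{j}}\,\langle\sqrt{m_{j}}\rangle
=\sqrt{k_{j}}\,Ns_{j}\langle(m_{j}+1)^{-1/2}\rangle'
\geq\frac{\sqrt{k_{j}}\,Ns_{j}}{\sqrt{Ns_{j}+1}}
\geq r_{j}\left(1-\frac{1}{2Ns_{j}}\right).
\]
Together with \eref{eq:second}, this shows that $\E(|z_{j}|-r_{j})^{2}\leq2k_{j}$.

For $j<d$ we use \eref{eq:chi} with $\ell=e_{j}-e_{d}$ and a factor $|z_{j}|$, and shift the summation index by $e_{d}$. Since $R(n_{j}+k_{j}/2)^{2}\geq k_{j}(m_{j}+\half)$, we get
\[
\fl \E\,|z_{j}|\cos\delta_{j}\geq r_{j}\left\langle
\left(\frac{m_{j}+1/2}{m_{j}+1}\right)^{1/2}\left(\frac{Ns_{d}}{m_{d}+1}\right)^{1/2}
\gamma(n_{j},k_{j})\,\gamma(n_{d},k_{d})\right\rangle' .
\]
The product inside the average is at least one plus its logarithm. We bound the logarithm by means of \eref{eq:gamma2} and the elementary inequalities
\[
\ln\frac{m_{j}+1/2}{m_{j}+1}\geq-\frac{1}{m_{j}+1},\qquad
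\ln\frac{Ns_{d}}{m_{d}+1}\geq1-\frac{m_{d}+1}{Ns_{d}}.
\]
Then \eref{eq:binom} and $k_{d}/s_{d}\leq k_{j}/s_{j}$ give
\[
\E\,|z_{j}|\cos\delta_{j}\geq r_{j}\left(1-\frac{1+k_{j}}{2Ns_{j}}-\frac{1+k_{d}}{2Ns_{d}}\right)
\geq r_{j}\left(1-\frac{2k_{j}}{Ns_{j}}\right).
\]
Also $2r_{j}\E|z_{j}|\leq r_{j}^{2}+\E|z_{j}|^{2}\leq2r_{j}^{2}+k_{j}$. It follows that $2r_{j}\E\,|z_{j}|(1-\cos\delta_{j})\leq5k_{j}^{2}$.

Now $1-\cos(\delta/k)\leq(\pi^{2}/4k^{2})(1-\cos\delta)$ for $|\delta|\leq\pi$. In \eref{eq:Ybound} with $t=0$, each term with $j<d$ therefore has mean at most $5\pi^{2}/4<13$, and the last term vanishes. We have proved the following.

\medskip\noindent
\textbf{(A)} \textit{For every $N\geq1$, every $\zeta$ and every choice of residues,}
\begin{equation}
D\big(|N,\zeta\rangle,\Gamma_{N}(\zeta)\big)^{2}\leq2\sum_{j}k_{j}+13(d-1).
\label{eq:A}
\end{equation}

This also controls the position density, which is what is observed. In the coordinates $\mathrm{Re}\,z_{j}$, the marginal of $Q$ is that density convolved with a Gaussian of variance $1/4$ in each direction. The position density is therefore within Wasserstein distance $D+\sqrt{d}/2$ of the time average over the Lissajous figures. Since $|r|\geq\sqrt{N}$, the correspondence of \cite{kumar} holds in every dimension with relative error $O(N^{-1/2})$, uniformly in $\zeta$.

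\medskip
We next derive a lower bound valid for arbitrary states. Let $\psi_{N}\in\HN$ be unit vectors with covariance matrices $C_{N}$, and let $\Gamma_{N}$ be ensembles with radii $r_{j}$. Suppose that, along some sequence $N\to\infty$,
\begin{equation}
D_{N}=D(\psi_{N},\Gamma_{N})\ \mbox{is bounded},\qquad \frac{r_{j}^{2}}{k_{j}N}\to s_{j}>0\quad\mbox{for all }j.
\label{eq:hyp}
\end{equation}
Let $\nu\in\mathbb{R}^{d}$ be the unit vector with components proportional to $\sqrt{s_{j}/k_{j}}$, and let $P=1-\nu\nu^{T}$. We shall show that for every real symmetric matrix $B=PBP$,
\begin{equation}
\liminf_{N\to\infty}\left\{D_{N}^{2}-\tr[(1-B^{2})C_{N}]\right\}\geq\frac{2d-1}{4}+\half\tr B.
\label{eq:unc}
\end{equation}

We pass to a subsequence realizing the lower limit, and to further subsequences as needed. By \eref{eq:trC} we may assume that $C_{N}\to C$. Moreover $n_{j}/r_{j}^{2}\to1$ and $|z_{j}|/r_{j}\to1$ in probability. By \eref{eq:radial}, the radial terms in \eref{eq:split} then add up to at least $\tr C+d/4-o(1)$.

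Let $\vartheta_{j}\in(-\pi,\pi]$ be congruent to $\theta_{j}-g_{j}$ at a minimizing $g$ in \eref{eq:Y}, and put $y_{j}=r_{j}\vartheta_{j}$. Since $Y\geq(4/\pi^{2})\sum_{j}(|z_{j}|/r_{j})y_{j}^{2}$, the distributions of $y$ are tight. Hence $Y-|y|^{2}\to0$ in probability. We may assume that $y\to y_{\infty}$ in distribution, and Fatou's lemma gives $\liminf\E Y\geq\E|y_{\infty}|^{2}$.

Fix a unit vector $u\perp\nu$ and a number $t>0$. Since $\sum_{j}u_{j}r_{j}/k_{j}=o(\sqrt{N})$, there are integer vectors $\ell=\ell(N)$ with $\sum_{j}\ell_{j}=0$ and $k_{j}\ell_{j}/r_{j}\to tu_{j}$. The exponential in \eref{eq:chi} is $G$-invariant, so $\theta$ may be replaced there by $\vartheta$. Thus $\chi(\ell)\to\E\exp(itu\cdot y_{\infty})$. By \eref{eq:gamma1}, the product of the factors $\gamma$ tends to $e^{-t^{2}/8}$ in probability, and hence in mean square. The Schwarz inequality then yields
\begin{equation}
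\fl 1-\frac{t^{2}}{2}\E(u\cdot y_{\infty})^{2}\leq e^{-t^{2}/8}\beta,\qquad
\beta=\limsup\beta_{N},\qquad \beta_{N}=\sum_{m}|c(m)c(m+\ell)|.
\label{eq:beta}
\end{equation}

We bound $\beta$ by the Hellinger-distance form of the Cram\'er--Rao argument \cite{ibragimov}. Put $\Delta^{2}=u\cdot Cu$ and $X(m)=u\cdot(R-\langle R\rangle)$, with $X=0$ if some $m_{j}<0$. Under the weights $|c(m)|^{2}$ we may assume that $X$ converges in distribution to a variable $X_{\infty}$, whose mean square is at most $\Delta^{2}$. Under the weights $|c(m+\ell)|^{2}$ it then converges to $X_{\infty}-t/2$, because the shift by $\ell$ changes $R_{j}$ by $tu_{j}/2+o(1)$ in probability.

For a bounded continuous function $F$, the Schwarz inequality gives
\[
\fl \sum_{m}F(X)\left[|c(m)|^{2}-|c(m+\ell)|^{2}\right]\leq
\sqrt{2-2\beta_{N}}\,\Big[\|F(X)c(\cdot)\|+\|F(X)c(\cdot+\ell)\|\Big],
\]
where the norms are those of square-summable sequences. Let $N\to\infty$ with $\beta_{N}\to\beta$, and then let $F$ run through truncations of the identity function. We obtain $t/2\leq\sqrt{2-2\beta}\,(2\Delta+t/2)$, that is,
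\[
\beta\leq1-\frac{t^{2}}{2(4\Delta+t)^{2}}.
\]
Substituting this in \eref{eq:beta} and letting $t\to0$, we find that $\Delta>0$ and that, for every real $b$,
\[
\E(u\cdot y_{\infty})^{2}\geq\quarter+\frac{1}{16\Delta^{2}}\geq\quarter+\frac{b}{2}-b^{2}\Delta^{2}.
\]
Sum this over an orthonormal basis of eigenvectors $u$ of $B$ in $\nu^{\perp}$, taking $b$ to be the eigenvalue. Adding the radial terms gives \eref{eq:unc}.

\medskip
We can now find the exact limits. Fix $\zeta$ with all $s_{j}>0$ and take $\Gamma=\Gamma_{N}(\zeta)$. We treat the two families together, putting $b_{j}=1$ for $|N,\zeta\rangle$ and $b_{j}=k_{j}$ for the projected state. In both cases $c(m)\geq0$, and $c(m)^{2}$ is a product of Poisson distributions conditioned on the state lying in $\HN$. The Poisson variables are the $m_{j}$, with means $Ns_{j}$, in the first case, and the $n_{j}$, with means $k_{j}Ns_{j}$, in the second.

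Write $m=Ns+\sqrt{N}v$. The conditioning event has probability at least a constant times $N^{-d/2}$. By Chernoff's bound, the weight of the region $|v|>N^{1/10}$ therefore decays faster than any power of $N$. In the remaining region Stirling's formula and a direct evaluation of the ratio give, uniformly and for fixed $\ell$,
\begin{eqnarray}
c(m)^{2}\propto[1+o(1)]\exp\Big(-\sum_{j}\frac{b_{j}v_{j}^{2}}{2s_{j}}\Big),\label{eq:gauss}\\
\frac{c(m+\ell)}{c(m)}=1-\frac{1}{2\sqrt{N}}\sum_{j}\frac{b_{j}\ell_{j}v_{j}}{s_{j}}+O(N^{-4/5}).\label{eq:ratio}
\end{eqnarray}
Thus $v$ converges, with all its moments, to the Gaussian \eref{eq:gauss} on the hyperplane $\sum_{j}v_{j}=0$.

In the same region $R-r=\xi+o(1)$, where
\begin{equation}
\xi_{j}=\half\sqrt{k_{j}/s_{j}}\;v_{j}.
\label{eq:xi}
\end{equation}
The limiting density of $\xi$ on $\nu^{\perp}$ is proportional to $\exp(-2\xi\cdot B\xi)$, with $B=P\,\mathrm{diag}(b_{j}/k_{j})P$. Let $A$ be the inverse of $B$ on $\nu^{\perp}$, with $A\nu=0$. Then $C_{N}\to A/4$, and the radial terms in \eref{eq:split} tend to $(d+\tr A)/4$.

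For the angular term we use $\sum_{m}c(m)c(m+\ell)=1-\half\sum_{m}[c(m+\ell)-c(m)]^{2}$. The sum over $j$ in \eref{eq:ratio} has limiting mean square $\sum_{j}b_{j}\ell_{j}^{2}/s_{j}$. Equations \eref{eq:chi} and \eref{eq:gamma1} therefore give
\begin{equation}
2N[1-\chi(\ell)]\to V(\ell)\equiv\sum_{j}\frac{(b_{j}+k_{j})\ell_{j}^{2}}{4s_{j}}.
\end{equation}
Since $V$ is quadratic and $(1-\cos\delta)^{2}=2(1-\cos\delta)-\half(1-\cos2\delta)$, we have $N\E(1-\cos\delta_{j})^{2}\to0$, and hence $N\E\delta_{j}^{4}\to0$. Expanding the cosine now shows that $N\E(\ell\cdot\delta)^{2}\to V(\ell)$. By polarization this extends to all real $\ell$ with $\sum_{j}\ell_{j}=0$.

Put $\hat{\delta}_{j}=\sqrt{s_{j}/k_{j}}\,\delta_{j}$. Using $2(1-\cos x)\leq x^{2}$ in \eref{eq:Ybound} and minimizing over $t$, we get
\[
Y\leq N|P\hat{\delta}|^{2}\max_{j}(|z_{j}|/r_{j}).
\]
The last factor differs from one by $O(N^{-1/2})$ in root mean square, and $\E|\hat{\delta}|^{4}=o(1/N)$. By the Schwarz inequality it may be dropped in the limit. For a unit vector $u\perp\nu$, the choice $\ell_{j}=u_{j}\sqrt{s_{j}/k_{j}}$ gives $N\E(u\cdot\hat{\delta})^{2}\to(1+u\cdot Bu)/4$. Hence $\limsup\E Y\leq(d-1+\tr B)/4$, and
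\begin{equation}
\limsup D^{2}\leq\quarter(2d-1+\tr A+\tr B).
\label{eq:AB}
\end{equation}

Inequality \eref{eq:unc}, with this $B$ and $C_{N}\to A/4$, gives the matching lower bound. It does so also for the best-fitting ensembles, whose radii satisfy \eref{eq:hyp} in view of \eref{eq:trC}.

For the projected state $A=B=P$, and the limit is $d-3/4$. The choice $B=P$ in \eref{eq:unc} shows that no state does better. For the $SU(d)$ coherent state, let $K=\mathrm{diag}(k_{j})$ and $\rho_{j}=\sqrt{k_{j}s_{j}}$. Since $K^{-1}\rho$ is parallel to $\nu$ and $\rho\cdot K^{-1}\rho=1$, one checks that
\begin{equation}
B=PK^{-1}P,\qquad A=K-\rho\rho^{T}.
\label{eq:BA}
\end{equation}
Evaluating the determinant of this rank-one perturbation of $K$, we see that the nonzero eigenvalues $\kappa_{1},\ldots,\kappa_{d-1}$ of $A$ are the roots of
\begin{equation}
\sum_{j}s_{j}\prod_{i\neq j}(\kappa-k_{i})=0.
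\label{eq:secular}
\end{equation}
We have thus established the following.

\medskip\noindent
\textbf{(B)} \textit{Let all $s_{j}>0$. Both $D(|N,\zeta\rangle,\Gamma_{N}(\zeta))^{2}$ and $D(|N,\zeta\rangle)^{2}$ converge to}
\begin{equation}
L(s)=d-\frac{3}{4}+\sum_{i=1}^{d-1}\frac{(\kappa_{i}-1)^{2}}{4\kappa_{i}}.
\label{eq:L}
\end{equation}
\textit{Any unit vectors $\psi_{N}\in\HN$ satisfy $\liminf D(\psi_{N},\Gamma_{N}(\zeta))^{2}\geq d-3/4$, and the projected states attain this value.}

\medskip
For $d=2$ we recover \eref{eq:limit2}. The $\kappa_{i}$ are squeezing factors: relative to the projected state, the transverse amplitude variances are multiplied by $\kappa_{i}$ and the intrinsic phase variances are divided by $\kappa_{i}$. They interlace the $k_{j}$, and their sum is $\sum_{j}k_{j}(1-s_{j})$. Hence $L>d-3/4$ unless every $k_{j}=1$. At $s_{j}=1/d$ we have $L\geq\frac{1}{8}\sum_{j}k_{j}$, so \eref{eq:A} is sharp up to an absolute constant factor.

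\section{Realizations of $SU(d)$, rearrangement and optimal coherent states}
\label{Sec:Optimal}

By a \emph{realization} we shall mean an action of $SU(d)$ on each $\HN$ that is unitarily equivalent to the symmetric power. For $d=2$ this includes every irreducible unitary action. Its coherent states are $U_{N}|N,\zeta\rangle$, where $U_{N}$ is a unitary operator on $\HN$. The $U_{N}$ are arbitrary and need not be related for different $N$. We allow each state to choose its own best ensemble, and put
\begin{equation}
D_{N}(\zeta)=D(U_{N}|N,\zeta\rangle).
\end{equation}
This is an infimum of continuous functions on $\CP$, and so is measurable.

We give $\CP$ its invariant probability measure $d\zeta$ and the Fubini--Study metric, normalized so that the distance is $\arccos|\langle\zeta|\zeta'\rangle|$. Then $s=s(\zeta)$ is uniformly distributed on the simplex, and the Gram matrix of the gradients $\nabla s_{j}$ is $4[\mathrm{diag}(s_{j})-ss^{T}]$.

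Let $\Psi$ be a nondecreasing convex function on $[0,\infty)$. For the realization of Louck \etal, that is for $U_{N}=1$, statements (A) and (B) and dominated convergence give
\begin{equation}
\int\Psi(D_{N}^{2})\,d\zeta\to\int\Psi(L(s))\,d\zeta .
\label{eq:louck}
\end{equation}
We wish to show that other realizations cannot do better. A nonconstant $\Psi$ grows at least linearly, so it is enough to consider subsequences along which $\int D_{N}^{2}\,d\zeta$ is bounded.

We first extract a classical limit from this bound alone. Let $\rho^{N}(\zeta)=\langle R\rangle/\sqrt{N}$ and $C_{N}(\zeta)$ be computed in the state $\psi=U_{N}|N,\zeta\rangle$. When $\zeta$ moves horizontally at unit speed, $\dot{\psi}$ has norm $\sqrt{N}$. For a Hermitian operator $O$ we have $d\langle O\rangle/dt=2\,\mathrm{Re}\langle\dot{\psi}|(O-\langle O\rangle)\psi\rangle$. Applying the Schwarz inequality to all linear combinations $O$ of the $R_{j}$, as in the Mandelstam--Tamm bound \cite{mandelstam}, gives the matrix inequality
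\begin{equation}
C_{N}\geq\quarter\Lambda_{N},\qquad(\Lambda_{N})_{ij}=\nabla\rho_{i}^{N}\cdot\nabla\rho_{j}^{N}.
\label{eq:MT}
\end{equation}
The functions $\rho^{N}$ are uniformly bounded, and by \eref{eq:trC} and \eref{eq:MT} they are bounded in the Sobolev space $H^{1}(\CP)$. By Rellich's theorem a subsequence converges to some $\rho$, weakly in $H^{1}$ and almost everywhere. We write $\rho_{j}=\sqrt{k_{j}\sigma_{j}}$ and $\Lambda_{ij}=\nabla\rho_{i}\cdot\nabla\rho_{j}$. Note that $\sigma\in H^{1}$ as well.

The distribution of $\sigma$ is fixed by counting states. The coherent states of any realization resolve the identity. For a Lipschitz function $F$ this gives
\[
\int\langle F(R/\sqrt{N})\rangle\,d\zeta=\frac{\Tr F(R/\sqrt{N})}{\dim\HN}.
\]
The right-hand side tends to the average of $F(\sqrt{k_{1}s_{1}},\ldots,\sqrt{k_{d}s_{d}})$ over the simplex. The integrand on the left differs from $F(\rho^{N})$ by $O(D_{N}/\sqrt{N})$. Hence $\sigma(\zeta)$, like $s(\zeta)$, is uniformly distributed on the simplex. In particular all $\sigma_{j}>0$ almost everywhere. From now on $\nu$ and $P$ are evaluated at $\sigma(\zeta)$. Differentiating $\sum_{j}\rho_{j}^{2}/k_{j}=1$ shows that $\Lambda\nu=0$.

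Let $w(\zeta)\geq0$ be bounded and measurable, and let $B(\zeta)$ be a measurable symmetric matrix with $0\leq B\leq P$. For $0<\epsilon<1$ put
\[
F_{N}=D_{N}^{2}-(1-\epsilon)\tr[(1-B^{2})C_{N}].
\]
By \eref{eq:trC}, $F_{N}\geq\epsilon D_{N}^{2}$. At almost every $\zeta$, along any subsequence on which $F_{N}(\zeta)$ is bounded, the best ensembles therefore satisfy \eref{eq:hyp} with $s=\sigma(\zeta)$. So \eref{eq:unc} gives $\liminf F_{N}\geq(2d-1)/4+\half\tr B$ almost everywhere.

We apply Fatou's lemma to $wF_{N}$. To the remaining part of $wD_{N}^{2}$ we apply \eref{eq:MT} and the weak lower semicontinuity of a bounded nonnegative quadratic form on $H^{1}$. Letting $\epsilon\to0$, we arrive at
\begin{equation}
\fl \liminf\int wD_{N}^{2}\,d\zeta\geq
\int w\left\{\frac{2d-1}{4}+\half\tr B+\quarter\tr[(1-B^{2})\Lambda]\right\}d\zeta .
\label{eq:master}
\end{equation}
The problem has now become a classical variational problem for the map $\sigma$.

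Let us choose $B=PK^{-1}P$. The essential point is that the last term in \eref{eq:master} is then a positive combination of scalar Dirichlet integrals. For $S\subset\{1,\ldots,d\}$ write $v_{S}=\sum_{j\in S}v_{j}$. Let $s$ be an interior point of the simplex, let $\sum_{j}v_{j}=0$, and define $\xi$ by \eref{eq:xi}. Then $|B\xi|^{2}=|K^{-1}\xi|^{2}-(\nu\cdot K^{-1}\xi)^{2}$. With $\Omega=\sum_{j}s_{j}/k_{j}$, this gives
\begin{equation}
4\,\xi\cdot(1-B^{2})\xi=\sum_{j}\Big(k_{j}-\frac{1}{k_{j}}\Big)\frac{v_{j}^{2}}{s_{j}}
+\frac{1}{\Omega}\Big(\sum_{j}\frac{v_{j}}{k_{j}}\Big)^{2}.
\label{eq:form}
\end{equation}
Let $\varpi_{S}$ be the probability of obtaining the set $S$ when each index $j$ is included independently with probability $1/k_{j}$. Then
\[
\sum_{S}\varpi_{S}v_{S}^{2}=\Big(\sum_{j}\frac{v_{j}}{k_{j}}\Big)^{2}+\sum_{j}\frac{1}{k_{j}}\Big(1-\frac{1}{k_{j}}\Big)v_{j}^{2},
\]
and the right-hand side of \eref{eq:form} becomes
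\[
\frac{1}{\Omega}\sum_{S}\varpi_{S}v_{S}^{2}+\sum_{j}\left[\frac{k_{j}-1/k_{j}}{s_{j}}-\frac{1-1/k_{j}}{k_{j}\Omega}\right]v_{j}^{2}.
\]
Since $k_{j}\Omega\geq s_{j}$, the square bracket is at least $(k_{j}-1)/s_{j}\geq0$. We apply this with $s=\sigma(\zeta)$ and with $v$ equal to each derivative of $\sigma$ in an orthonormal frame, so that $\xi$ is the corresponding derivative of $\rho$. The result is
\begin{equation}
\tr[(1-B^{2})\Lambda]=\sum_{S}h_{S}(\sigma)|\nabla\sigma_{S}|^{2},\qquad h_{S}\geq0,
\label{eq:cut}
\end{equation}
where the $h_{S}$ are fixed continuous functions on the open simplex.

For the particular map $\sigma=s$ we have $\Lambda=A$, by \eref{eq:BA}. The expression in braces in \eref{eq:master} is then the right-hand side of \eref{eq:AB}, namely $L(s)$. In view of \eref{eq:cut}, what remains is to prove that
\begin{equation}
\int W(\sigma)|\nabla\sigma_{S}|^{2}\,d\zeta\geq\int W(s)|\nabla s_{S}|^{2}\,d\zeta
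\label{eq:key}
\end{equation}
for every $S$ and every Borel function $W\geq0$. Both sides are integrals of $W$ against finite measures on the simplex, so we may take $W$ continuous.

Consider first $d=2$. Since $\sigma_{2}=1-\sigma_{1}$, only $S=\{1\}$ matters, and $W$ is a function on $[0,1]$. We invoke the P\'olya--Szeg\H{o} inequality on the sphere \cite{baernstein}. It states that the Dirichlet integral of a function in $H^{1}(S^{2})$ is at least that of the equidistributed function which is a nonincreasing function of the distance from a pole. Put $\Phi(x)=\int_{0}^{x}\sqrt{W}$. Since $\sigma_{1}$ is uniformly distributed, the rearrangement of $\Phi(\sigma_{1})$ is $\Phi(s_{1})$, and the inequality is precisely \eref{eq:key}. No assumption on the $U_{N}$ has been made.

For $d\geq3$ we call a realization \emph{canonical} if there is a smooth symplectic diffeomorphism $f$ of $\CP$ such that, in the states $U_{N}|N,\zeta\rangle$,
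\begin{equation}
\langle n_{j}\rangle/N\to k_{j}s_{j}(f(\zeta))\qquad\mbox{for all $j$ and almost every }\zeta .
\label{eq:canonical}
\end{equation}
The realization of Louck \etal is canonical, with $f$ the identity. Since $\langle n_{j}\rangle=\langle R_{j}\rangle^{2}+(C_{N})_{jj}+O(1)$, condition \eref{eq:canonical} implies that $\sigma=s\circ f$.

Let $T_{t}$ multiply the components $\zeta_{j}$ with $j\in S$ by $e^{it}$. This is the Hamiltonian flow of a fixed multiple of $s_{S}$, and its speed is $\half|\nabla s_{S}|=\sqrt{s_{S}(1-s_{S})}$. The horizontal lift of an orbit is $e^{-is_{S}t}T_{t}\zeta$, so its geometric phase factor is $e^{-2\pi is_{S}}$. The $2\pi$-periodic flow $f^{-1}T_{t}f$ is generated by the same multiple of $\sigma_{S}$. It preserves $\sigma$ and $d\zeta$, and its speed is $\half|\nabla\sigma_{S}|$ because the metric is K\"ahler.

The geometric phase of a loop is determined by the symplectic area it spans, and $f$ preserves this area. The horizontal lift of an orbit of $f^{-1}T_{t}f$ therefore has the form
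\[
\zeta(t)=\sum_{n\in\mathbb{Z}}e^{i(n-\sigma_{S})t}\zeta^{(n)},\qquad \zeta^{(n)}\in\mathbb{C}^{d}.
\]
Averaging $|\zeta|^{2}=1$ and $\langle\zeta|\dot{\zeta}\rangle=0$ over a period gives $\sum_{n}|\zeta^{(n)}|^{2}=1$ and $\sum_{n}n|\zeta^{(n)}|^{2}=\sigma_{S}$. As $n^{2}\geq n$, the mean square speed is
\[
\sum_{n}n^{2}|\zeta^{(n)}|^{2}-\sigma_{S}^{2}\geq\sigma_{S}(1-\sigma_{S}).
\]
This is a form of the known isoholonomic inequality \cite{montgomery,sonnerborn}. Multiplying by $4W(\sigma)$ and integrating over $\CP$ gives \eref{eq:key}.

In both cases, then, \eref{eq:master}, \eref{eq:cut} and \eref{eq:key} show that
\[
\liminf\int w(\sigma)D_{N}^{2}\,d\zeta\geq\int w(s)L(s)\,d\zeta=\int w(\sigma)L(\sigma)\,d\zeta
\]
for every bounded Borel function $w\geq0$ on the simplex. Take $w=\Psi'(L)$, with $\Psi'$ the right derivative. Convexity gives $\Psi(D_{N}^{2})\geq\Psi(L(\sigma))+w(\sigma)[D_{N}^{2}-L(\sigma)]$, and on integrating we obtain our main result.

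\medskip\noindent
\textbf{(C)} \textit{For $d=2$ and every realization, and for $d\geq3$ and every canonical realization,}
\begin{equation}
\liminf_{N\to\infty}\int\Psi(D_{N}^{2})\,d\zeta\geq\int\Psi(L(s))\,d\zeta
\label{eq:C}
\end{equation}
\textit{for all nondecreasing convex $\Psi$. By \eref{eq:louck}, the realization of Louck \etal attains equality for all such $\Psi$ simultaneously.}

\medskip
For example, take $d=2$ and $\Psi(x)=x$. Since $U_{N}$ may be chosen freely for each $N$, averaging \eref{eq:limit2} over the Bloch sphere gives
\begin{equation}
\lim_{N\to\infty}\,\inf_{U_{N}}\int D_{N}^{2}\,d\zeta=\frac{3}{4}+\frac{p+q}{8}+\frac{\ln(p/q)}{4(p-q)},
\label{eq:mean}
\end{equation}
where the last term is read as $1/(4p)$ if $p=q$. This exceeds $5/4$ unless $p=q=1$.

Finally, a gap persists in every dimension without the assumption \eref{eq:canonical}. Suppose that some realization has $\liminf\int D_{N}^{2}\,d\zeta\leq d-3/4$, and pass to a subsequence realizing this lower limit. In \eref{eq:master} take $w=1$. Let $B$ have the same eigenvectors in $\nu^{\perp}$ as $\Lambda$, with eigenvalue $1/\max(1,\mu)$ where $\Lambda$ has eigenvalue $\mu$. Each of these $d-1$ directions contributes $1/2$ to the braces if $\mu\leq1$, and $(\mu+1/\mu)/4>1/2$ otherwise. Hence $\Lambda\leq1$ almost everywhere, and $\rho$ may be taken to be Lipschitz with constant one.

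As $\sigma$ is now continuous and uniformly distributed, it takes each vertex $e_{i}$ of the simplex as a value at some point. The ball of small radius $\epsilon$ about that point has measure $(\sin\epsilon)^{2d-2}$. On this ball $\sum_{j\neq i}k_{j}\sigma_{j}=\sum_{j\neq i}\rho_{j}^{2}\leq\epsilon^{2}$, an event of measure $\epsilon^{2d-2}/\prod_{j\neq i}k_{j}$. Letting $\epsilon\to0$ forces $\prod_{j\neq i}k_{j}=1$ for every $i$. This proves the following.

\medskip\noindent
\textbf{(D)} \textit{In any dimension, unless all $k_{j}=1$,}
\begin{equation}
\liminf_{N\to\infty}\,\inf_{U_{N}}\int D_{N}^{2}\,d\zeta>d-\frac{3}{4}.
\end{equation}

\section{Conclusions}

We have proved the correspondence proposed by Kumar and Dutta-Roy \cite{kumar} and extended it to all dimensions, including the three-dimensional case that they left open. An $SU(d)$ coherent state lies within the explicit distance \eref{eq:A} of an ensemble of Lissajous orbits, whose number is given by \eref{eq:M}. The limiting squared distance is \eref{eq:L}.

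These results also decide between the two families of stationary coherent states in the literature, since each solves an extremal problem. The projected states are asymptotically the closest to a given ensemble among all states of the degenerate subspace. The states \eref{eq:chen} are asymptotically the closest, on average, among all systems of $SU(2)$ coherent states on that subspace. The excess of \eref{eq:mean} over $5/4$ is the exact cost of requiring the symmetry.

For $d\geq3$ we have proved the sharp bound \eref{eq:C} only for canonical realizations, and for arbitrary ones only the gap (D). Whether \eref{eq:canonical} can be removed remains open. We have also not treated the weakly nonlinear oscillator, the other extension suggested in \cite{kumar}.

\end{document}
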